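# On the Total Power of Computing with Coded Data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Known lower bounds on total (transmit + circuit) power apply to circuits that must encode or decode. We ask whether a circuit can avoid this cost by computing on data that remain coded, and we show that it cannot. A $d$-dimensional circuit receives a stream of separately encoded words over a noisy channel and must carry out a computation that takes constant area-time per operation without noise. The codes are arbitrary. Encoding and final decoding are free, and intermediate results may be represented in any way. At any fixed code rate, the area-time per operation needed for bit-error probability $P_e$ is $\Omega(\log^{1/(2d)}\frac1{P_e})$. If the state kept between steps also has constant redundancy, it is $\Omega(\log^{1/d}\frac1{P_e})$, which regular-LDPC codes attain within a factor $\log\log\frac1{P_e}$. With no restriction on rate or state, it still diverges. The bounds also hold for noisy cellular automata, so reliable online computation with constant space-time redundancy is impossible in every fixed dimension.

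## I. Introduction

Ganesan, Grover, Rabaey and Goldsmith [1] asked how much total power a reliable link needs when the decoder's wires are charged along with the transmitter. They compared regular-LDPC codes with the lower bound $\Omega(\log^{1/3}\frac1{P_e})$ of [2]. That bound and its extensions [3], [4] rest on the circuit having to convert between plain and coded bits.

Received data are usually processed further, and the plain bits may never be needed. Suppose, for example, that we want the sum of $T$ long words. Encode each with a long linear code, followed by an inner code of length $O(\log T)$. The circuit decodes only the inner blocks and adds them. The accumulated errors stay within the correction radius of the long code, which the circuit never decodes, so its energy per operation does not depend on $P_e$. Polynomial codes similarly allow a few words to be multiplied without decoding [7]. If general computation could be organized in this way, the divergence of total power would be only a cost paid at the boundary of a system.

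This is also an old question about reliable computation. Von Neumann's method [5] has logarithmic redundancy. Elias [6] asked whether block coding could give computation a positive capacity, as it does for communication. The logarithmic lower bounds for noisy circuits [10] use uncoded inputs, so they do not apply in Spielman's model [7], where inputs and outputs are coded. Noisy cellular automata can have constant space redundancy [8] or run in real time [9], but these constructions pay a polylogarithmic factor in the other resource.

We study one task: applying a stream of $T$ tridiagonal binary matrices to a vector. Energy is measured by area times clock cycles. For a fixed channel and dimension $d$, we prove the following.

1. **Computation has no positive capacity per unit of area-time.** For all codes and circuits, the energy per operation diverges as $P_e\to0$. It also diverges as the computation grows, even if we only require success with probability $9/10$ (Corollary 1).
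2. **At any fixed code rate, the energy per operation is $\Omega(\log^{1/(2d)}\frac1{P_e})$** (Theorem 2).
3. **If the stored state also has constant redundancy, decoding every word is nearly optimal.** The energy is then $\log^{1/d}\frac1{P_e}$ up to a $\log\log$ factor (Theorems 2 and 3). In the plane this restores the cube-root law for total power (Corollary 2).

The closest earlier lower bounds restrict how each operation acts on codewords. Elias [6] and Winograd [11] treat symbol-by-symbol operations. Rachlin and Savage [12] show that if each symbol of the codeword of a bitwise product depends on $q$ input symbols, then rate times distance is at most $q$. Krishna and Zémor [13] treat linear codes with constant-depth targeted gates. These results concern maps from codewords to codewords. Our circuits may keep many representations of one value, buffer inputs, change codes and postpone error correction indefinitely.

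For quantum memories, Baspin, Fawzi and Shayeghi [14] prove a geometric overhead bound, but classical storage has constant overhead [8]. The bounds of [15] do not force the relative overhead of wide computations to grow. To our knowledge, no diverging lower bound was known for classical coded computation without assumptions on how operations are implemented.

The proof borrows several ideas. Cutting a circuit into pieces comes from Thompson [16] and [2]. The guiding intuition, that a product of shared values is lost when sets ignorant of its factors cover all parties, comes from multiplicative secret sharing [17]. The information accounting follows direct-sum and round-elimination arguments [18], [19].

The results have limitations. The circuit is online, and each step's input is encoded separately. Some such restriction on encoders is necessary, since a joint encoder could do the computation itself. Idle area is charged. The constants are very large, and the bound for unrestricted rates grows very slowly.

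Section II gives the models and Section III the preliminary lemmas. Section IV states a lower bound for streaming protocols, which Section V converts into energy bounds. Section VI concludes. The two main proofs are in the appendices.

## II. System and VLSI models

Logarithms are binary unless written $\ln$. A *$\theta$-random* subset contains each element independently with probability $\theta$.

### A. Task and channel model

The input is a sequence of tridiagonal $n\times n$ matrices $M_1,\dots,M_T$ over $\mathbb F_2$. The task is to compute $x_T$, where
$$x_0=(1,\dots,1),\qquad x_t=M_tx_{t-1}.$$
We count this as $nT$ operations. Without noise, a line of $n$ finite-state cells performs it in $T$ cycles.

Each $M_t$, which takes at most $3n$ bits to describe, is mapped to a binary word of prescribed length. The encoder may depend on $t$, may be nonlinear, and may use private randomness that is independent across $t$. A scheme has *rate* $R\in(0,1]$ if the words have total length at most $3nT/R$.

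Each coded bit is flipped independently with probability $p_0\in(0,\frac12]$. For BPSK with hard decisions on an AWGN channel, as in [1], we have $p_0=\mathbb Q(\sqrt{2\eta P_T})$. Here $\mathbb Q$ is the Gaussian tail, $P_T$ the transmit power and $\eta$ a fixed attenuation.

### B. VLSI model

**Definition 1 (Circuit).** Fix integers $d,b\ge1$. A circuit consists of $A$ cells at distinct points of $\mathbb Z^d$, with a link between any two cells at distance one. It runs for $T_{\rm clk}$ cycles under these rules.

1. In each cycle, a cell reads at most $b$ channel bits and a link carries at most $b$ bits. A cell stores at most $b$ bits for the next cycle.
2. The schedule of reading, sending and storing is fixed in advance. Each channel bit is read once.
3. A bit sent or stored by a cell is an arbitrary function of its stored bits, of what it has read or received so far in the cycle, and of a random variable $\omega$. This variable is independent of the inputs, encoders and channel. The functions may vary with cell and time.
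4. The cycles form $T$ consecutive nonempty periods, and word $t$ is read in period $t$.

An arbitrary decoder, which costs nothing, estimates $x_T$ from $\omega$ and the bits stored at the end.

A signal may cross many links in one cycle. Thus $d=2$ includes Thompson layouts with long wires and a bounded number of metal layers.

Let $P_e$ be the expected fraction of wrong output bits, and let $P_e^{\rm blk}$ be the probability that some output bit is wrong. Both are maximized over input sequences.

### C. Wire model of energy

**Definition 2.** The *energy per operation* is $E_{\rm op}=AT_{\rm clk}/(nT)$. The *state redundancy* $\mu$ is the largest number of bits stored at the end of a period, divided by $n$.

This is the area-time measure of [2], [4]. It is proportional to power per unit throughput when power is proportional to area at a fixed clock frequency, as in [1]. Put $\tau=T_{\rm clk}/T\ge1$. Since $\mu n\le bA$,
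$$\mu\le\mu\tau\le bE_{\rm op}.\tag{1}$$

### D. On noisy gates and cellular automata

Definition 1 includes circuits and cellular automata whose register bits flip independently with probability $p_0$, and whose coded inputs enter through such registers. The faults in those entries form the channel, and all other faults are part of $\omega$. In this reading, $E_{\rm op}$ is the product of the space redundancy $A/n$ and the time redundancy $\tau$.

## III. Preliminary results

### A. Hidden values

For discrete random variables $V$ and $U$, we say that $V$ is *$h$-hidden from $U$* at an outcome $(v,u)$ if $\Pr(V=v\mid U=u)\le2^{-h}$. This defines an event. For each $u$, at most $2^h$ values of $V$ fail to be $h$-hidden.

**Lemma 1.** Let $t>0$.

(a) If $P,Q$ are distributions and $Q(\mathcal B)\le2^{-t}$, then $P(\mathcal B)\le(\mathrm{KL}(P\|Q)+1)/t$.

(b) If $\mathcal L(U,Z)$ is a set of at most $2^h$ values, then
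$$\Pr\big(V\in\mathcal L(U,Z)\text{ and }V\text{ is }(h+t)\text{-hidden from }U\big)\le\frac{I(V;Z\mid U)+1}{t}.$$

*Proof.* Data processing gives $\mathrm{KL}(P\|Q)\ge P(\mathcal B)\log(1/Q(\mathcal B))-1$, which proves (a). For (b), let $Q$ make $V$ and $Z$ independent given $U$. ∎

The next lemma says that a hidden matrix applied to an independent hidden vector gives an unpredictable result. The moment argument is of the kind used for two-source extractors [20].

**Lemma 2.** Let $w$ be a positive multiple of $10$. Let $\pi$ be a measure on pairs $(u,\mathcal L)$, where $u\in\mathbb F_2^w$, $\mathcal L\subseteq\mathbb F_2^w$ and $|\mathcal L|\le2^{0.6w}$. Let $\nu$ be a measure on $w\times w$ matrices. Suppose both have total mass at most one, each $u$ has $\pi$-mass at most $2^{-0.6w}$, and each matrix has $\nu$-mass at most $2^{-0.96w^2}$. Then
$$(\pi\times\nu)\{Fu\in\mathcal L\}\le2^{-0.1w}.$$

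*Proof.* Put $\rho(F)=\pi\{Fu\in\mathcal L\}$ and $m=w/5$. Let $F$ be uniform over all matrices, and expand $\mathbb E\rho(F)^m$ as a sum over $m$ pairs $(u_i,\mathcal L_i)$.

The pairs for which $u_i$ lies in the span of $u_1,\dots,u_{i-1}$ have mass at most $2^{m-0.6w}=2^{-0.4w}$. For every other pair, $Fu_i$ is uniform given $Fu_1,\dots,Fu_{i-1}$, so it lies in $\mathcal L_i$ with probability at most $2^{-0.4w}$. Hence $\mathbb E\rho^m\le2^{m(1-0.4w)}$. By Hölder's inequality,
$$\sum_F\nu(F)\rho(F)\le\big(2^{0.04w^2}\,\mathbb E\rho^m\big)^{1/m}\le2^{1-0.2w}\le2^{-0.1w}.\qquad∎$$

### B. Covering and cutting

The following inequality does not depend on the size of the ground set. It is a variant of Talagrand's inequalities [21], proved by his induction.

**Lemma 3.** Let $0<2\gamma\le\theta<1$. Suppose a $\theta$-random subset of a finite set belongs to a family $\mathcal D$ with probability $q>0$. Put $f(G)=\min_{D\in\mathcal D}|G\setminus D|$. Then a $\gamma$-random set $G$ satisfies $\mathbb E\,2^{f(G)}\le1/q$.

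*Proof.* Closing $\mathcal D$ under subsets preserves $f$ and does not decrease $q$, so assume it is closed. We induct on the ground set; the empty case is trivial.

Fix an element $i$. Let $\mathcal D_0$ consist of the members that omit $i$, and let $\mathcal D_1=\{D\setminus\{i\}:i\in D\in\mathcal D\}\subseteq\mathcal D_0$. On the remaining elements, write their probabilities as $q_0$ and $tq_0$, with $0\le t\le1$. Then $q=q_0(1-\theta(1-t))$.

If $i\notin G$, use a member of $\mathcal D_0$. If $i\in G$, use either $\mathcal D_1$, or $\mathcal D_0$ at an extra cost of one. Induction and the inequality $\min(2,1/t)\le3-2t$ give
$$\mathbb E\,2^{f(G)}\le\frac{1-\gamma+\gamma\min(2,1/t)}{q_0}\le\frac{1+\theta(1-t)}{q_0}\le\frac1q.\qquad∎$$

**Lemma 4.** Give each of $A$ cells in $\mathbb Z^d$ a nonnegative load of at most $a/2$, with total load $\Lambda$. For every integer $r\ge1$, the cells can be partitioned into sets of load at most $a$ by cutting at most
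$$dA/r+2dr^{d-1}\Lambda/a$$
links.

*Proof.* A randomly shifted grid of cubes of side $r$ cuts each link with probability $1/r$, so some shift cuts at most $dA/r$ links. Scan each cube in lexicographic order, and close the current set as soon as its load reaches $a/2$. This happens at most $2\Lambda/a$ times in total. Each break in the order is crossed by at most $1+r+\dots+r^{d-1}\le dr^{d-1}$ links. ∎

## IV. Analysis of streaming protocols

The pieces of a cut circuit act as parties with limited communication. This section treats such parties without geometry.

**Definition 3 (Streaming protocol).** There are $k$ *lanes* and rounds $s=0,\dots,K+1$. Lane $j$ starts with a fixed nonzero vector $v_{-1}^j\in\mathbb F_2^w$. In round $s$ it becomes $v_s^j=F_s^jv_{s-1}^j$, where the $F_s^j$ are independent uniformly random invertible matrices.

The tuple $F_s=(F_s^1,\dots,F_s^k)$ is encoded, possibly with fresh randomness, and sent over the channel. Call the received word $Y_s$. Its positions are divided in a fixed way among finitely many parties, and $Y_{s,D}$ denotes the bits read by a set $D$ of parties.

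In each round the parties exchange bits on a fixed schedule, and then each stores a fixed number of bits. A party acts deterministically on its previously stored bits, its part of $Y_s$ and the messages it has received in that round. The estimate of $v_{K+1}^j$ is a function of all bits stored after the last round. Its error probability is $e_j$.

**Theorem 1.** Let $0<\theta\le\frac12$, $K=\lceil\theta^{-1}\ln(2/\theta)\rceil$ and $\epsilon=2^{-2K-13}$. Let $w\ge1/\epsilon$ be a multiple of $10$, and let $a\ge1$. Suppose that:

- **(H1)** for all $j$ and $s\ge1$, a $\theta$-random set $D$ satisfies $\mathbb E_D\,I(F_s^j;Y_{s,D}\mid F_s^{<j})\le w^2/400$;
- **(H2)** at most $\epsilon kw^2$ bits in total are stored after each round;
- **(H3)** at most $\epsilon kw$ bits in total are exchanged in each round;
- **(H4)** each party reads at most $a$ bits in the last round.

Then, regardless of the number of parties and lanes,
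$$\frac1k\sum_je_j\ge\frac1w\,p_0^{5(K+5)a}.$$

*Proof.* See Appendix A.

*Proof outline.* Suppose a coalition does not know the current vector of a lane. It cannot store the next matrix, and it does not know which part of that matrix will matter. A small random set of parties may know the vector, but usually does not know the matrix. We show that, with constant probability, their union does not know the product.

After $K$ rounds, a coalition containing most parties is therefore ignorant of a positive fraction of the lanes. For many lanes, Lemma 3 then gives a set ignorant of the vector and a set ignorant of the last matrix, which together omit at most $K+5$ parties. Channel noise at those few parties can make the entire protocol behave as though a different matrix had been sent.

## V. Analysis of energy consumption in the wire model

### A. Lower bound

**Theorem 2.** There is a constant $c_0=c_0(b,d)$ with the following property. Let $L\ge4$ and $n,T\ge L$. Suppose a scheme of rate $R$ satisfies either

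- **(i)** $P_e\le p_0^L$, or
- **(ii)** $T\ge p_0^{-L}$ and $P_e^{\rm blk}\le1/10$.

Then
$$\mu E_{\rm op}\ge(R/2)^{c_0/R}\,L^{1/d}.$$

*Proof.* See Appendix B.

*Proof outline.* Divide the vector into lanes whose width $w$ is a large multiple of $\mu$. In $5w$ steps, the task can apply any invertible matrix to each lane. We cut the circuit into pieces that each read a small multiple of $L$ bits during a window of $O(K)$ such matrices. If $\mu E_{\rm op}$ is too small, these pieces satisfy Theorem 1. One window then contradicts (i), and errors accumulated over many windows contradict (ii).

**Corollary 1.** Under the hypotheses of Theorem 2, as $L\to\infty$,
$$E_{\rm op}=\begin{cases}\Omega(L^{1/d})&\text{if }R\text{ is fixed and }\mu=O(1),\\[2pt] \Omega(L^{1/(2d)})&\text{if }R\text{ is fixed},\\[2pt] \Omega(\log L/\log\log L)&\text{for every scheme.}\end{cases}$$

*Proof.* The first case is immediate, and the second uses (1). A circuit reads at most $bE_{\rm op}nT$ bits, so every scheme has rate $R=\min\{1,3/(bE_{\rm op})\}$. Theorem 2 and (1) then give
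$$\log L=O\big((1+E_{\rm op})\log(2+E_{\rm op})\big),$$
which is the third case. ∎

### B. Upper bound

The next result combines standard tools. Mesh decoders are used for a similar purpose in [4].

**Theorem 3.** For each $d$ there are positive constants $b,R,p^*,c_1$ with the following property. Let $p_0\le p^*$, let $P_e\in(0,1)$ be a target, and put $\ell=2+\log(T/P_e)/\log(1/p_0)$. If $n\ge c_1\ell$, some scheme of rate $R$ meets the target with
$$\mu=1,\qquad A=O(n),\qquad E_{\rm op}=O(\ell^{1/d}\log\ell).$$

*Proof.* Sipser and Spielman [22] give regular-LDPC codes of constant rate and degrees for which, at length $m$, parallel bit flipping corrects any $\delta m$ errors in $O(\log m)$ rounds. Here $\delta>0$ is a constant. For small $p^*$, decoding fails with probability at most $2^mp_0^{\delta m}\le p_0^{\delta m/2}$. A suitable $m=\Theta(\ell)$ makes this at most $P_e/(3T^2)$.

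Divide the coordinates into segments of length $\Theta(m)$, and encode the entries of $M_t$ in each segment systematically. Give each segment a cube of side $O(m^{1/d})$, and place the cubes in a row.

Any fixed permutation of a cube can be routed in $O(m^{1/d})$ rounds of neighbor exchanges [23]. A decoding round needs a constant number of permutations and local operations. So does the update of $x_{t-1}$, including the exchange of boundary bits. The model does not charge for describing the routing schedule.

Only $x_t$ is kept after period $t$. An output bit depends on at most $3T^2$ decoded blocks, so a union bound completes the proof. ∎

### C. Total power minimization

At a fixed number of operations per second, processing power is proportional to $E_{\rm op}$. Put $P_{\rm total}=P_T+\xi_{\rm wire}E_{\rm op}$ for a constant $\xi_{\rm wire}>0$.

**Corollary 2.** Let $d=2$, let $P_e$ be the target bit-error probability, and let $n,T\ge\log\frac1{P_e}$. For every choice of transmit power, as $P_e\to0$,
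$$P_{\rm total}=\begin{cases}\Omega\big(\log^{1/3}\frac1{P_e}\big)&\text{if }R\text{ is fixed and }\mu=O(1),\\[2pt] \Omega\big(\log^{1/5}\frac1{P_e}\big)&\text{if }R\text{ is fixed},\\[2pt] \Omega\big(\log\log\frac1{P_e}\big/\log\log\log\frac1{P_e}\big)&\text{for every scheme.}\end{cases}$$
If $T\le1/P_e$, the scheme of Theorem 3 meets the first bound within a factor $O(\log\log\frac1{P_e})$.

*Proof.* Put $\lambda=\log\frac1{P_e}$ and $L=\lambda/\log(1/p_0)=\Theta(\lambda/(1+P_T))$. If $P_T\ge\lambda^{1/3}$, all three bounds hold. Otherwise $L=\Omega(\lambda^{2/3})$, and Corollary 1 gives the first and third. For the second, either $P_T\ge\lambda^{1/5}$ or $L=\Omega(\lambda^{4/5})$. For the upper bound, take $P_T=\lambda^{1/3}$, so that $\ell=O(\lambda^{2/3})$. ∎

### D. Comparison with known limits

The first case of Corollary 2 has the exponent of [2], although the circuit never has to produce a plain bit. The sum example in Section I shows that the choice of task is essential to such a bound.

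For noisy cellular automata with fixed $p_0$, hypothesis (ii) allows $L=\Theta(\log T)$ whenever $n\ge\log T$. At fixed input rate and constant space redundancy, the time redundancy is therefore $\Omega(\log^{1/d}T)$. On a line, this is the logarithmic order of von Neumann's redundancy.

## VI. Conclusions and discussions

Keeping data coded does not give bounded energy per operation in any fixed dimension. This holds even when encoding and final decoding are free. The obstruction is repeated multiplication, which forces the pieces of a reliable circuit either to communicate or to hold many copies of the data.

Three questions remain open. At fixed rate with unrestricted state, the exponent lies between $1/(2d)$ and $1/d$. At vanishing rates, we prove divergence but not a power of $L$, because the fraction of lanes tracked in Theorem 1 is exponentially small in $K$. Finally, the proof uses a stream of fresh inputs, and it gives no bound for an automaton that only evolves from one encoded initial state.

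## Appendix A: Proof of Theorem 1

### 1) Information in one round

Fix a round $s\ge1$ and two sets of parties $C$ and $D$. Let $X$ consist of all earlier matrices and received words. It determines the vectors $v=v_{s-1}$ and the stored bits $S$ at the start of the round. The pair $(F,Y)=(F_s,Y_s)$ is independent of $X$. Let $\Pi$ be the messages of the round and $S'$ the bits stored afterwards.

For any set $C$, the bits $S'_C$ are a function of $(S_C,Y_C,\Pi)$. Define
$$W^j=(S_C,v^{<j}),\qquad U^j=(Y_D,F^{<j}),\qquad Z^j=(W^j,U^j,\Pi,S'_C),$$
and consider two events:

- $\mathcal H^j$: the vector $v^j$ is $0.6w$-hidden from $W^j$. Call its probability $\phi_{s-1}^j(C)$.
- $\mathcal V^j$: the matrix $F^j$ is $0.98w^2$-hidden from $U^j$. Call its probability $\psi_s^j(D)$.

These events are independent, since the first depends on $X$ and the second on $(F,Y)$.

There are at least $2^{w^2-2}$ invertible matrices. Lemma 1(b) with trivial conditioning, together with (H1), shows that a $\theta$-random $D$ satisfies
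$$\mathbb E_D\,\psi_s^j(D)\ge1-\frac{w^2/400+1}{0.02w^2-2}\ge\frac34.\tag{2}$$

Define
$$I_1^j=I(F^j;X,\Pi,S'\mid U^j),\qquad I_2^j=I(v^j;F,Y,\Pi\mid W^j),\qquad I_3^j=I(F^j;X\mid Z^j).$$
The quantity $I_1^j$ does not depend on $C$, and $I_2^j$ does not depend on $D$. By data processing,
$$I(F^j;Z^j\mid U^j)\le I_1^j,\qquad I(v^j;Z^j\mid W^j)\le I_2^j.\tag{3}$$

The chain rule, independence of $X$ and $(F,Y)$, and (H2)–(H3) give
$$\sum_jI_1^j=I(F;\Pi,S'\mid X,Y_D)\le2\epsilon kw^2,\tag{4}$$
$$\sum_jI_2^j=I(v;\Pi\mid S_C,F,Y)\le\epsilon kw,\tag{5}$$
$$\sum_jI_3^j\le I(F;X\mid S_C,Y_D,\Pi,S'_C)\le I(F,Y;X\mid S_C,\Pi)\le\epsilon kw.\tag{6}$$
In (6), the first step removes $v^{<j}$ from the conditioning. This cannot decrease the term, because $v^{<j}$ is a function of $X$. The second step uses that $(Y_D,S'_C)$ is a function of $(Y,S_C,\Pi)$. The third uses $I(F,Y;X,\Pi\mid S_C)=I(F,Y;\Pi\mid X)\le H(\Pi)$.

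### 2) Enlarging an ignorant coalition

**Lemma 5.** For $1\le s\le K$,
$$\phi_s^j(C\cup D)\ge\phi_{s-1}^j(C)\,\psi_s^j(D)-\frac{I_1^j+1}{0.02w^2}-\frac{I_2^j+I_3^j+1}{0.1w}.$$

*Proof.* Let $\mathcal V'$ be the event that $F^j$ is $0.96w^2$-hidden from $Z^j$. Lemma 1(b) and (3) give
$$\Pr(\mathcal V^j\setminus\mathcal V')\le\frac{I_1^j+1}{0.02w^2}.$$

The new view $(S'_{C\cup D},v_s^{<j})$ is a function of $(X,Z^j)$. Indeed, $S'_D$ is determined by $(S_D,Y_D,\Pi)$, and $v_s^{<j}$ by $(F^{<j},v^{<j})$. Let $\mathcal L(X,Z^j)$ be the set of values of $v_s^j$ that are not $0.6w$-hidden from this view. It has at most $2^{0.6w}$ elements; take it to be empty on impossible arguments. Put
$$\mathcal B=\mathcal H^j\cap\mathcal V'\cap\{F^jv^j\in\mathcal L(X,Z^j)\}.$$

Let $P$ be the law of $(Z^j,F^j,v^j,X)$. Define a law $Q$ in three steps:

1. Draw $(Z^j,F^j)$ from $P$.
2. Draw $v^j$ from $P(\cdot\mid W^j)$.
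3. Draw $X$ from $P(\cdot\mid v^j,Z^j)$, using a fixed value if this conditioning is impossible.

Then
$$\mathrm{KL}(P\|Q)=\mathbb E_P\log\frac{P(v^j\mid Z^j)\,P(F^j\mid X,Z^j)}{P(v^j\mid W^j)\,P(F^j\mid Z^j)}\le I_2^j+I_3^j.$$

Under $Q$, the matrix $F^j$ is independent of $(v^j,X)$ given $Z^j$. Restrict these two conditional laws to $\mathcal V'$ and $\mathcal H^j$, with hiddenness still defined by $P$. They satisfy Lemma 2, so $Q(\mathcal B)\le2^{-0.1w}$. Lemma 1(a) gives $P(\mathcal B)\le(I_2^j+I_3^j+1)/(0.1w)$.

On $(\mathcal H^j\cap\mathcal V')\setminus\mathcal B$, the new vector is $0.6w$-hidden from the new view. Independence of $\mathcal H^j$ and $\mathcal V^j$ completes the proof. ∎

Let $D_1,\dots,D_K$ be independent $\theta$-random sets. Put $C_0=\emptyset$, $C_s=D_1\cup\dots\cup D_s$ and
$$\Phi_s=\frac1k\sum_j\mathbb E\,\phi_s^j(C_s).$$
The vectors $v_0^j$ are independent and uniform over nonzero vectors, so $\Phi_0=1$. By (4)–(6) and $w\ge1/\epsilon$, the two losses in Lemma 5 average to at most $150\epsilon$ in total. Hence (2) gives $\Phi_s\ge\frac34\Phi_{s-1}-150\epsilon$. With $\alpha=2^{-K}$, and since $K\ge3$,
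$$\Phi_K\ge(3/4)^K-600\epsilon\ge\alpha.\tag{7}$$

### 3) The last round

From now on $s=K+1$.

**Lemma 6.** Suppose the parties outside $C\cup D$ read $N$ bits of $Y$. For every $\xi\in(0,\frac12)$,
$$\phi_K^j(C)\,\psi_{K+1}^j(D)\le\frac{I_2^j+1}{0.1w}+\frac{I_1^j+1}{0.48w^2}+p_0^{-N}\Big(w\xi+\frac{e_j}{\xi}\Big).$$

*Proof.* Write $\Theta=(\Pi,S')$, which is a function $\Theta(X,Y)$. Say that a party *accepts* $(x,y,t)$ if it sends and stores what $t$ specifies when it starts from its state under $x$, reads its part of $y$, and receives the messages listed in $t$. By induction along the schedule, $\Theta(x,y)=t$ exactly when all parties accept.

Let $\mathcal T$ be the support of $(X,\Theta,U^j)$. A triple $(x,t,u)\in\mathcal T$ determines a value $z$ of $Z^j$. Let $\mathcal G_z$ be the set of pairs $(f,y)$ for which $U^j=u$ and all parties in $C$ accept $(x,y,t)$. This set depends only on $z$. Let $Q_z$ be the law of $(F,Y)$ conditioned on $\mathcal G_z$, and put
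$$m(x,t,u)=\Pr(X=x)\Pr\big((F,Y)\in\mathcal G_z\big).$$
The event $(X,\Theta,U^j)=(x,t,u)$ implies $(F,Y)\in\mathcal G_z$, so its probability is at most $m(x,t,u)$.

Take $(f,y)\in\mathcal G_z$, and take an execution that produces $(x,t,u)$. The parties in $C$ accept $(x,y,t)$. So do those in $D$, since $y_D$ is the same as in that execution. Overwrite the remaining $N$ bits of $y$ by their values $y^*$ in that execution, and call the result $y[y^*]$. Now every party accepts, so $t=\Theta(x,y[y^*])$.

The pair $(f,y)$ determines $u$. Therefore every function $g\ge0$ satisfies
$$\sum_{\mathcal T}m(x,t,u)\,\mathbb E_{Q_z}g(x,F,t)\le\sum_{y^*\in\{0,1\}^N}\mathbb E\,g\big(X,F,\Theta(X,Y[y^*])\big)\le p_0^{-N}\,\mathbb E\,g(X,F,\Theta).\tag{8}$$
The last step holds because, given $X$, $F$ and the other received bits, the channel produces each $y^*$ with probability at least $p_0^N$. Taking $g=1$ gives $\sum_{\mathcal T}m\le p_0^{-N}$.

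Call a vector $h$ *pinned* at $z$ if $F^jh$ takes a single value with $Q_z$-probability at least $1-\xi$. Call $z$ *large* if the pinned vectors span a space of dimension greater than $w/2$.

For large $z$, choose $w/2$ independent pinned vectors. Let $\mathcal M(z)$ be the set of matrices that send each of them to its likely value. Then
$$|\mathcal M(z)|\le2^{w^2/2},\qquad Q_z\big(F^j\notin\mathcal M(z)\big)\le w\xi.$$

The event $\mathcal H^j\cap\mathcal V^j$ is covered by four events.

1. *The vector $v^j$ is not pinned at $Z^j$.* Whatever estimate $\Theta$ gives, it then differs from $F^jv^j$ with $Q_z$-probability greater than $\xi$. Apply (8) with $g$ the indicator of an error in lane $j$. The probability of this event is at most $p_0^{-N}e_j/\xi$.
2. *The event $\mathcal H^j$ holds, $v^j$ is pinned, and $Z^j$ is not large.* There are at most $2^{w/2}$ pinned vectors. By Lemma 1(b) and (3), the probability is at most $(I_2^j+1)/(0.1w)$.
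3. *The value $Z^j$ is large and $F^j\notin\mathcal M(Z^j)$.* A triple in $\mathcal T$ contributes at most $m(x,t,u)\,Q_z(F^j\notin\mathcal M(z))$. The probability is thus at most $w\xi p_0^{-N}$.
4. *The event $\mathcal V^j$ holds, $Z^j$ is large, and $F^j\in\mathcal M(Z^j)$.* By Lemma 1(b) and (3), the probability is at most $(I_1^j+1)/(0.48w^2)$.

Adding the four bounds proves the lemma. ∎

### 4) Choosing the two sets

Call $C$ *good for $j$* if
$$\phi_K^j(C)\ge\frac\alpha2\quad\text{and}\quad\frac{I_2^j+1}{0.1w}\le\frac\alpha{16}.$$
Call $D$ *good for $j$* if
$$\psi_{K+1}^j(D)\ge\frac12\quad\text{and}\quad\frac{I_1^j+1}{0.48w^2}\le\frac\alpha{16}.$$
Each definition involves only one of the two sets. Recall that $\epsilon=2^{-13}\alpha^2$.

Take a uniform lane $j$ and $C=C_K$. By (7), the first condition on $C$ holds with probability at least $\alpha/2$. By (5) and Markov's inequality, the second fails with probability at most $320\epsilon/\alpha\le\alpha/4$. So for at least a fraction $\alpha/8$ of the lanes, $C_K$ is good with probability at least $\alpha/8$.

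Take a $\theta$-random $D$. By (2), the first condition on $D$ holds with probability at least $1/2$ in every lane. By (4), the second fails with probability at most $80\epsilon/\alpha$, averaged over lanes. It therefore fails with probability above $1/4$ in at most a fraction $320\epsilon/\alpha\le\alpha/16$ of the lanes.

Thus, for at least a fraction $\alpha/16$ of the lanes,
$$\Pr(C_K\text{ is good})\ge\alpha/8,\qquad\Pr(D\text{ is good})\ge1/4.$$
Fix such a lane. The complement of $C_K$ is $\gamma$-random, with $\gamma=(1-\theta)^K\le\theta/2$. Apply Lemma 3 to the family of good sets $D$. It gives a good $C$ and a good $D$ whose union omits at most $\log(32/\alpha)=K+5$ parties. By (H4), these parties read $N\le(K+5)a$ bits.

Lemma 6 with $\xi=\alpha p_0^N/(16w)$ now gives $e_j\ge\alpha^2p_0^{2N}/(256w)$. Since $p_0\le\frac12$ and $a\ge1$,
$$\frac1k\sum_je_j\ge\frac{2^{-3K-12}}{w}\,p_0^{2(K+5)a}\ge\frac1w\,p_0^{5(K+5)a}.\qquad∎$$

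## Appendix B: Proof of Theorem 2

We use the following result of Kutin, Moulton and Smithline [24]: every invertible $w\times w$ binary matrix is computed by at most $5w$ layers of CNOT gates on disjoint adjacent pairs of a line. In particular, it is a product of $5w$ tridiagonal matrices. Fix one such factorization for each matrix.

### 1) Parameters

Put $\theta=10^{-6}R$, and take $K$ and $\epsilon$ from Theorem 1. Then $K=O(R^{-1}\log(2/R))$. Write $x\lesssim y$ for $x\le2^{O(K)}y$, where the implied constant depends only on $b$ and $d$. Suppose, for a contradiction, that
$$\mu E_{\rm op}<L^{1/d}/\Gamma,\qquad\Gamma=2^{cK},\tag{9}$$
where $c=c(b,d)$ is sufficiently large.

Under either hypothesis, $P_e\le1/10$. If $M_1$ is a uniformly random diagonal matrix and all other matrices are identities, then $x_T$ is uniform. Fano's inequality therefore gives $\mu\ge1/2$, and (1) gives $E_{\rm op}\ge1/(2b)$. By (9),
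$$\mu\lesssim L/\Gamma,\qquad E_{\rm op}\lesssim L/\Gamma,\qquad\Gamma\lesssim L.$$

Put $m=2K+4$. Let $w$ be the least multiple of $10$ that is at least $2^{m+2}\mu/\epsilon$. Then $1/\epsilon\le w\lesssim\mu$. For large $c$ we have $n\ge w$, $T\ge5wm$ and
$$a:=\frac{L}{10(K+5)}\ge1.$$

Form $k_0=\lfloor n/w\rfloor\ge n/(2w)$ lanes of $w$ consecutive coordinates. All our inputs leave the remaining coordinates fixed. Group the steps into *blocks* of $5w$ steps, and the blocks into *windows* of $m$ blocks. There are at least $T/(10wm)$ complete windows.

Call a window *cheap* if it lasts at most $30wm\tau$ cycles and its words have total length
$$\Lambda\le90wmn/R.$$
By Markov's inequality, at least a third of the windows are cheap.

### 2) A cheap window gives a protocol

Fix a cheap window. The load of a cell is the number of bits it reads in that window. By (1), each load is at most $30bwm\tau\lesssim E_{\rm op}\lesssim L/\Gamma$, which is at most $a/2$ for large $c$. Also $\Lambda\lesssim\mu n\le bA$.

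Apply Lemma 4 with $r=\lceil L^{1/d}\rceil$, and take the resulting sets as the parties. The number of cut links is $\lesssim AL^{-1/d}$. The number of bits exchanged between parties during the window is therefore
$$\lesssim w\tau AL^{-1/d}\lesssim n\mu E_{\rm op}L^{-1/d}<n/\Gamma.\tag{10}$$

Suppose block $s$ applies independent uniformly random invertible matrices $F_s^j$ to the lanes, and let $Y_s$ be its received bits. For a $\theta$-random set $D$ of parties, put
$$\lambda_{s,j}=\mathbb E_D\,I(F_s^j;Y_{s,D}\mid F_s^{<j}).$$
These numbers depend only on the encoders, the channel and the partition. By the chain rule,
$$\sum_{s,j}\lambda_{s,j}\le\theta\Lambda\le180\,\theta mk_0w^2/R\le mk_0w^2/1600.$$

Hence at most a quarter of the pairs $(s,j)$ have $\lambda_{s,j}>w^2/400$. At least half of the lanes then have $\lambda_{s,j}\le w^2/400$ in at least $m/2=K+2$ blocks. By pigeonhole, one set of $K+2$ blocks serves $k\ge2^{-m-1}k_0$ lanes. Call these blocks and lanes *selected*. Then
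$$kw\ge2^{-m-2}n.\tag{11}$$

Use random matrices in all lanes of the selected blocks, and identity matrices in the other blocks of the window. Fix $\omega$, the received words of the identity steps and the stored bits at the start of the window, all arbitrarily. What remains is a streaming protocol on the selected lanes, whose rounds end at the ends of the selected blocks. The matrices of unselected lanes count as encoder randomness.

The four hypotheses hold:

- For (H1), removing unselected lanes from the conditioning cannot increase the mutual information, because the lanes are independent.
- For (H2), the choice of $w$ and (11) give $\mu n\le\epsilon kw^2$.
- For (H3), combine (10) and (11), with $c$ large.
- (H4) holds by the choice of partition.

Theorem 1 now applies to any nonzero starting vectors in the lanes and any estimate formed from the stored bits at the end of the window. The average error over selected lanes is at least
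$$\delta:=p_0^{L/2}/w.\tag{12}$$

### 3) Hypothesis (i)

Use the random inputs above in one cheap window, and identity matrices everywhere else. Condition on $\omega$ and the received words of all identity steps. The starting state of the window is then fixed, and the final estimate is a function of its ending state.

By (12), the expected number of wrong output bits is at least $k\delta$. Thus $k\delta\le nP_e\le np_0^L$. Using (11),
$$p_0^{-L/2}\lesssim w^2.\tag{13}$$

### 4) Hypothesis (ii)

Use independent random inputs in every cheap window, each with its own selection, and identity matrices elsewhere. Condition again on $\omega$ and the received words of identity steps. Every lane remains nonzero.

Let $q_i$ be the best probability of guessing the whole vector from the stored bits after the $i$th cheap window, with $q_0=1$. Identity steps cannot increase this probability.

Condition on the stored bits at the start of a cheap window. Let $q$ be the largest posterior probability of a vector, and let $G$ be the product of the window's matrices. The window's inputs and noise are independent of the past. Fix any rule for guessing at its end.

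For each possible starting vector $x$, (12) shows that the guess equals $Gx$ with probability at most $1-\delta$. For distinct $x$ these events are disjoint, since $G$ is invertible. The guess is therefore correct with probability at most $q(1-\delta)+(1-q)\delta$. Averaging, and using $\delta\le\frac12$, gives
$$q_i-\tfrac12\le(1-2\delta)\big(q_{i-1}-\tfrac12\big).$$

There are $J\ge T/(30wm)$ cheap windows. The probability of a correct final output is at most $\frac12+\frac12e^{-2\delta J}$. Since it is at least $9/10$, we have $\delta J\le1$. With $T\ge p_0^{-L}$, this again gives (13).

### 5) The contradiction

In both cases,
$$2^{L/2}\le p_0^{-L/2}\lesssim w^2\lesssim L^2/\Gamma^2.$$
The function $L^22^{-L/2}$ is bounded, so this is impossible for large $c$. Thus (9) is false. Finally, $\Gamma\le(2/R)^{c_0/R}$ for a suitable $c_0(b,d)$. ∎
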